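\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The thin film Muskat problem with capillary forces]{Energy identity, finite speed of propagation, and non-uniqueness for the thin film Muskat problem with capillary forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

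\begin{document}

\begin{abstract}
Every nonnegative weak solution with finite dissipation to the fourth order thin film Muskat system, in one or two space dimensions, is shown to satisfy the energy and entropy balances with equality, to have second derivatives in $L_3$, and to propagate with finite speed. These properties do not select a solution. In one dimension and without gravity, two solutions emanate from the same compactly supported initial condition: in the first the fluids stay apart, and in the second one fluid spreads over the other.
\end{abstract}

\maketitle

\section{Introduction and main results}

In the lubrication limit derived in \cite{EMM12}, two immiscible fluid layers lying on the flat bottom of a porous medium are described by their heights $f\ge0$ and $g\ge0$, which solve
\begin{equation}\label{P}
\left\{\begin{aligned}
\p_tf&=\dv\big[f\nabla(-A\Delta f-B\Delta g+af+bg)\big],\\
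\p_tg&=\dv\big[g\nabla(-\Delta f-\Delta g+cf+cg)\big],
\end{aligned}\right.\qquad (t,x)\in(0,\infty)\times\R^d.
\end{equation}
We take $d\in\{1,2\}$ and assume throughout that
\[
A>B>0,\qquad (a,b,c)\in[0,\infty)^3,\qquad cB=b.
\]
The fourth order terms model capillarity and the second order terms gravity. We put $\kappa:=0$ if $a=b=c=0$ and $\kappa:=1$ otherwise. With $u=(u_1,u_2):=(f,g)$ and $(\mu_1,\mu_2):=(1,B)$, the system reads
\[
\mu_i\p_tu_i=\dv(u_i\nabla p_i),\qquad p:=-\bA\Delta u+\bG u,\qquad
\bA:=\begin{pmatrix}A&B\\B&B\end{pmatrix},\quad \bG:=\begin{pmatrix}a&b\\b&b\end{pmatrix}.
\]
Its energy and entropy are
\[
\E(u):=\E_0(u)+\frac12\int\bG u\cdot u\,dx,\quad \E_0(u):=\frac12\int\bA\nabla u:\nabla u\,dx,\quad H(u):=\sum_i\mu_i\int u_i\ln u_i\,dx.
\]
Note that $\bA$ is positive definite and that $\E\ge\E_0$ on nonnegative functions.

Lauren\c cot and Matioc \cite{LM14} used the Wasserstein gradient flow structure of \eqref{P} to construct global weak solutions. Their solutions satisfy the entropy balance as an inequality, and an energy inequality which contains half of the expected dissipation. Weak solutions on an interval were obtained without gravity in \cite{Ma12}, and existence was extended to all dimensions and to more general coefficients in \cite{CEFF24}. Both \cite{Ma12} and \cite{CEFF24} leave uniqueness open, and \cite{CEFF24} also asks whether compact supports persist. The last question is settled in \cite{LM17} for the second order system. For a single thin film equation with linear mobility it is settled in \cite{Be96a,BDGG98}, by means of entropies of power type for which no counterpart is known for \eqref{P}. Whether a zero contact angle ensures uniqueness is open even for a single equation, see \cite{BBD95,TC26}.

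To state our results, let
\[
\cK:=\big\{h\in H^1(\R^d)\cap L_1(\R^d,(1+|x|^2)dx)\,:\,h\ge0,\ \|h\|_1=1\big\},\qquad\cK_2:=\cK\times\cK.
\]
A \emph{weak solution} with initial condition $u_0\in\cK_2$ is a map $u:[0,\infty)\to\cK_2$ with $u(0)=u_0$ such that, for all $T>0$,
\[
u\in C([0,T];L_2)\cap L_\infty(0,T;H^1)\cap L_2(0,T;H^2),
\]
and for which there are vector fields $w_i\in L_2((0,T)\times\R^d)$, vanishing on $\{u_i=0\}$, with
\begin{equation}\label{weak}
\p_tu_i=\dv(\sqrt{u_i}\,w_i),\qquad \mu_i\sqrt{u_i}\,w_i=\nabla(u_ip_i)-p_i\nabla u_i
\end{equation}
in the sense of distributions. No energy or entropy inequality is required. This is the class of \cite{LM14}. More precisely, let $u_\tau$ be the piecewise constant interpolation of the scheme
\begin{equation}\label{JKO}
u_\tau^0:=u_0,\qquad u_\tau^{n+1}\in\operatorname*{argmin}_{v\in\cK_2}\Big\{\frac1{2\tau}\sum_i\mu_iW_2^2(v_i,u^n_{\tau,i})+\E(v)\Big\}.
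\end{equation}
By \cite[Theorem~1.1 and Remark~1.2]{LM14}, for each $u_0\in\cK_2$ there are $\tau_k\to0$ and a weak solution $u$ such that $u_{\tau_k}(t)\to u(t)$ in $L_2$ for all $t\ge0$.

Our first result sharpens that theorem.

\begin{thm}\label{T1}
Let $d\in\{1,2\}$ and $u_0\in\cK_2$. Every weak solution $u$ has the following properties, for all $t>0$ and with $C$ depending only on $A,B,a,b$.
\begin{itemize}
\item[$(i)$] $u\in C([0,t];H^1)\cap L_3(0,t;W^2_3)$ and $\nabla\sqrt{u_i}\in L_6((0,t)\times\R^d)$. At almost every time, $p_i\in H^1_{\rm loc}(\{u_i>0\})$ and $\mu_iw_i=\sqrt{u_i}\,\nabla p_i$ on $\{u_i>0\}$.
\item[$(ii)$] The energy and entropy identities hold:
\begin{align}
\E(u(t))+\int_0^t\big(\|w_1\|_2^2+B\|w_2\|_2^2\big)\,ds&=\E(u_0),\label{EI}\\
H(u(t))+\int_0^t\!\!\int\big(\bA\Delta u\cdot\Delta u+\bG\nabla u:\nabla u\big)\,dx\,ds&=H(u_0).\label{HI}
\end{align}
\item[$(iii)$] $\E(u(t))\le C\big(t^{-(d+2)/(d+4)}+\kappa\big)$ and
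\[
\supp u(t)\subset\big\{x\,:\,\dist(x,\supp u_0)\le C\big(t^{1/(d+4)}+\kappa t\big)\big\}.
\]
\end{itemize}
Moreover, the sequence $(u_{\tau_k})$ above converges in $H^1$, uniformly on bounded time intervals.
\end{thm}

It is natural to hope that solutions obeying both balances exactly are unique. This is false.

\begin{thm}\label{T2}
Let $d=1$, $a=b=c=0$, and let $A>B>0$ be arbitrary. There are a compactly supported $u_0\in\cK_2\cap W^2_\infty(\R;\R^2)$, constants $T,C>0$, and two weak solutions $(f^s,g^s)$ and $(f,g)$ with initial condition $u_0$ such that
\[
f^s(t)\,g^s(t)\equiv0\qquad\text{and}\qquad\int f(t)\,g(t)\,dx\ge\frac{t^{5/2}}C,\qquad t\in(0,T].
\]
Both solutions have all the properties $(i)$--$(iii)$ of Theorem~\ref{T1}.
\end{thm}

Theorem~\ref{T1} rests on a bound for $\|D^2u\|_3^3$ by the dissipation, proved in Section~\ref{S2}. For a single equation such inequalities are due to Bernis \cite{Be96b} when $d=1$, and to Gr\"un \cite{Gr01} in higher dimensions for a range of superlinear mobilities. The bound makes the commutator lemma of \cite{DL89} applicable, which gives \eqref{EI}. In Section~\ref{S3} we localize it and follow the energy method of \cite{HS98,DGG01} to control the support.

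The initial condition of Theorem~\ref{T2} consists of two droplets touching at one point. In Section~\ref{S4} we find a self-similar solution, of infinite mass, in which the upper fluid climbs onto the lower one. In Section~\ref{S5} we graft it onto the droplets. Localizing a self-similar solution is also the strategy of \cite{JS15} for the Navier--Stokes equations. Our tool is a relative energy estimate. Such estimates are available for fourth order systems around strictly positive solutions \cite{HHL26}, but here contact points have to be allowed.

The closest results on non-uniqueness are \cite{CJSY26,EP26}, where segregated and mixing solutions are shown to coexist for second order systems with a common pressure and two external drifts. In \cite{EP26} the segregated solution jumps at the interface and violates an entropy inequality. In Theorem~\ref{T2} there is no drift, the diffusion matrix is invertible, and both solutions have zero contact angle and satisfy \eqref{EI} and \eqref{HI}.

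\begin{rem}
\begin{enumerate}
\item For $\kappa=0$ the exponents in $(iii)$ are optimal, as is seen by placing two source-type solutions \cite{SH88,Se18} far apart. We do not claim that the terms containing $\kappa$ are optimal.
\item The proof of Theorem~\ref{T2} uses an exact scaling invariance, which gravity and curved contact lines destroy. Uniqueness remains undecided for $d=2$ and for $\kappa=1$. Nor do we know whether \eqref{JKO} selects one of the two solutions.
\end{enumerate}
\end{rem}

Integrals without a domain are taken over $\R^d$, and $\|\cdot\|_q$ is the norm of $L_q(\R^d)$. Unless stated otherwise, $C$ is a positive constant depending only on $A,B,a,b$. A function \emph{decays rapidly} if it is, together with all its derivatives, $O(|y|^{-N})$ for every $N$.

\section{A Bernis inequality for the system}\label{S2}

Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set $\vartheta_\e:=\vartheta(\cdot/\e)$. A nonnegative $h\in H^2(\R^d)$ is continuous and vanishes at infinity, so $\vartheta_\e(h)$ has compact support in $\{h>0\}$. We have $|\nabla\sqrt h|^2\in L_2$ by Lemma~\ref{LA1}, and $D^2h=0$ a.e. on $\{h=0\}$. Hence
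\begin{equation}\label{cut}
\dv(\vartheta_\e(h)\nabla h)\to\Delta h\ \text{ in }L_2\text{ as }\e\to0,\qquad\|\dv(\vartheta_\e(h)\nabla h)\|_2\le C\|D^2h\|_2.
\end{equation}

For $u\in H^2(\R^d;[0,\infty)^2)$ let $P=P(u):=-\bA\Delta u$. We write $u\in\cV$ if, for $i=1,2$, $P_i\in H^1_{\rm loc}(\{u_i>0\})$ and
\[
Q_i=Q_i(u):=\mathbf 1_{\{u_i>0\}}\sqrt{u_i}\,\nabla P_i\in L_2(\R^d;\R^d).
\]

\begin{lemma}\label{LB}
Every $u\in\cV$ satisfies
\[
\|D^2u\|_3^3+\sum_i\|\nabla\sqrt{u_i}\|_6^6\le C\|Q\|_2^2.
\]
\end{lemma}

\begin{proof}
Suppose that $P\in L_s$ for some $s\in[2,3]$, as is the case for $s=2$. The Calder\'on--Zygmund inequality and Lemma~\ref{LA1} give, uniformly in $s$,
\begin{equation}\label{CZ}
\|D^2u\|_s+\sum_i\|\nabla\sqrt{u_i}\|_{2s}^2\le C\|P\|_s.
\end{equation}
Let $q:=(s+3)/2$ and $\Phi(r):=r\min\{|r|,K\}^{q-2}$ with $K>0$. We integrate $\nabla\Phi(P_i)$ against $\vartheta_\e(u_i)\nabla u_i$ and use \eqref{cut}. Since $2(q-2)=s-1$, H\"older's inequality and \eqref{CZ} yield
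\begin{equation}\label{B1}
\Big|\int\Phi(P_i)\Delta u_i\,dx\Big|\le4\int|P_i|^{q-2}|\nabla\sqrt{u_i}|\,|Q_i|\,dx\le C\|Q\|_2\|P\|_s^{s/2}.
\end{equation}
On the other hand, $-\Delta u=\bA^{-1}P$, so that
\[
-\sum_i\Phi(P_i)\Delta u_i=\frac{(P_1-P_2)(\Phi(P_1)-\Phi(P_2))}{A-B}+\frac{P_2\Phi(P_2)}B.
\]
Both terms are nonnegative. If $|P_1|\le2|P_2|$, then $P_1\Phi(P_1)\le8P_2\Phi(P_2)$. Otherwise $|\Phi(P_2)|\le|\Phi(P_1)|/2$ and the first numerator is at least $P_1\Phi(P_1)/4$. The right-hand side is thus at least $\sum_iP_i\Phi(P_i)/C$. Letting $K\to\infty$ in \eqref{B1}, we find
\[
\|P\|_q^q\le C\|Q\|_2^2+\tfrac12\|P\|_s^s.
\]
We iterate this with $s_0=2$ and $s_{n+1}=(s_n+3)/2\to3$. Fatou's lemma gives $\|P\|_3^3\le C\|Q\|_2^2$, and \eqref{CZ} with $s=3$ completes the proof.
\end{proof}

A chain rule for $\E_0$ follows.

\begin{lemma}\label{LC}
Let $u\in C([0,T];L_2)\cap L_\infty(0,T;H^1)$ satisfy $u(t)\in\cV$ for a.e. $t$ and
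\[
\p_tu_i=\dv(\sqrt{u_i}\,\omega_i)+S_i,
\]
where $Q_i,\omega_i\in L_2((0,T)\times\R^d)$ and $S_i\in L_{3/2}((0,T)\times\R^d)$. Then $\E_0(u)$ is absolutely continuous on $[0,T]$ and
\[
\frac d{dt}\E_0(u)=\sum_i\int(S_iP_i-\omega_i\cdot Q_i)\,dx.
\]
\end{lemma}

\begin{proof}
Fix $t$ with $u(t)\in\cV$ and let $r:=\sqrt{u_i}$. By Lemma~\ref{LB}, $P_i\nabla r\in L_2$. Letting $\e\to0$ in
\[
\nabla(\vartheta_\e(u_i)rP_i)=\vartheta_\e(u_i)(Q_i+P_i\nabla r)+2u_i\vartheta_\e'(u_i)P_i\nabla r
\]
shows that $\nabla(rP_i)=Q_i+P_i\nabla r$ on the whole of $\R^d$. For a mollifier $\varrho_\delta$ we therefore have
\[
r\nabla(\varrho_\delta*P_i)-\varrho_\delta*Q_i=\int\nabla\varrho_\delta(y)\big(r-r(\cdot-y)\big)P_i(\cdot-y)\,dy+\varrho_\delta*(P_i\nabla r).
\]
The right-hand side is linear in $P_i$ and bounded in $L_2$ by $C\|\nabla r\|_6\|P_i\|_3$. It tends to zero when $P_i$ is replaced by a function in $C_0^\infty$, hence for every $P_i\in L_3$. Thus $r\nabla(\varrho_\delta*P_i)\to Q_i$ in $L_2$, with norm at most $C\|Q\|_2$ by Lemma~\ref{LB}.

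Now take $\varrho_\delta=\tilde\varrho_\delta*\tilde\varrho_\delta$ with $\tilde\varrho_\delta$ an even mollifier. Then
\[
\frac d{dt}\E_0(\tilde\varrho_\delta*u)=\sum_i\int\big(S_i\,\varrho_\delta*P_i-\omega_i\cdot\sqrt{u_i}\,\nabla(\varrho_\delta*P_i)\big)\,dx.
\]
We integrate in time and let $\delta\to0$ by dominated convergence, noting that $u(t)\in H^1$ for every $t$.
\end{proof}

\section{The energy identity and the propagation of the support}\label{S3}

\begin{lemma}\label{L31}
Every weak solution satisfies Theorem~\ref{T1}~$(i)$ and $(ii)$, and
\begin{equation}\label{D2}
\|D^2u\|_3^3\le C\big(\|w\|_2^2+\kappa\big)\qquad\text{for a.e. }t>0.
\end{equation}
\end{lemma}

\begin{proof}
For a.e. $t$, the second relation in \eqref{weak} shows that $u_ip_i\in W^1_{1,\rm loc}\cap L_2$. On $\{u_i>0\}$ we multiply this function by $1/u_i\in H^1_{\rm loc}\cap L_{\infty,\rm loc}$ and find $\nabla p_i=\mu_iw_i/\sqrt{u_i}$. Hence $u(t)\in\cV$ and
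\begin{equation}\label{Qw}
Q_i=\mu_iw_i-\sqrt{u_i}\,\nabla(\bG u)_i.
\end{equation}
As the masses are fixed, the Gagliardo--Nirenberg inequalities give
\[
\int|u||\nabla u|^2dx\le C\|u\|_3^2\|D^2u\|_3\le C\|D^2u\|_3^{1+2d/(d+3)}.
\]
The last exponent is below $3$. By Lemma~\ref{LB} and Young's inequality we obtain $\|Q\|_2^2\le C(\|w\|_2^2+\kappa)$, whence \eqref{D2} and the integrability asserted in $(i)$.

We have $\sqrt{u_i}w_i\in L_2(0,T;L_{4/3})$ and $\nabla u\in L_2(0,T;L_4)$. Mollification in space thus shows that
\[
\frac d{dt}\,\frac12\int\bG u\cdot u\,dx=-\sum_i\int\sqrt{u_i}\,w_i\cdot\nabla(\bG u)_i\,dx.
\]
Adding the identity of Lemma~\ref{LC} and using \eqref{Qw} gives \eqref{EI}. Since $u$ is weakly continuous in $H^1$ and $\E_0(u)$ is continuous, $u$ is strongly continuous in $H^1$.

Define $\Psi_\e$ by $\Psi_\e''(s)=\vartheta_\e(s)/s$, $\Psi_\e'(1)=1$, and $\Psi_\e(0)=0$. The same mollification and the conservation of mass give
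\[
\mu_i\frac d{dt}\int\Psi_\e(u_i)\,dx=-\int\vartheta_\e(u_i)\nabla u_i\cdot\nabla p_i\,dx=\int p_i\dv(\vartheta_\e(u_i)\nabla u_i)\,dx.
\]
As $\e\to0$ we have $\Psi_\e(s)\to s\ln s$ with $|\Psi_\e(s)|\le s(2+|\ln s|)$, and $h\ln h\in L_1$ for $h\in\cK$. So \eqref{HI} follows from \eqref{cut} by dominated convergence.
\end{proof}

We next localize the energy.

\begin{lemma}\label{L32}
Let $\delta>0$ with $\kappa\delta\le1$. Let $\eta\in C_0^\infty(\R^d;[0,1])$ satisfy $|D^k\eta|\le C\delta^{-k}$ for $k\le3$. Then every weak solution satisfies
\[
\frac d{dt}\E_0(\eta^6u)\le C\delta^{-6}\int_{\{\eta>0\}}|u|^3\,dx.
\]
\end{lemma}

\begin{proof}
Set $X:=\|\eta^4D^2u\|_3$, $Y:=\delta^{-2}\|u\|_{L_3(\{\eta>0\})}$, and $Z:=\|\eta^6w\|_2$. One integration by parts in $\int\eta^6|\p_ku_i|^3dx$ gives
\begin{equation}\label{int}
\delta^{-1}\|\eta^2\nabla u\|_3\le C\big(\sqrt{XY}+Y\big).
\end{equation}
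Consequently, the function
\[
\Theta:=|u|^{1/2}\big(\delta^{-1}\eta^4|D^2u|+\delta^{-2}\eta^2|\nabla u|+\delta^{-3}|u|\mathbf 1_{\{\eta>0\}}\big)
\]
satisfies $\|\Theta\|_2\le CY^{1/2}(X+Y)$. By \eqref{Qw} and the Leibniz rule, $\eta^4u$ and $\eta^6u$ belong to $\cV$, and
\[
Q_i(\eta^4u)=\mu_i\eta^6w_i+O(\Theta),\qquad Q_i(\eta^6u)=\eta^3\big(\mu_i\eta^6w_i+O(\Theta)\big).
\]
Lemma~\ref{LB} applied to $\eta^4u$, together with \eqref{int} and Young's inequality, yields $X^3\le C(Z^2+Y^3)$.

We now apply Lemma~\ref{LC} to $\eta^6u$, with $\omega_i=\eta^3w_i$ and $S_i=-6\eta^5\sqrt{u_i}\,w_i\cdot\nabla\eta$. Since $|S_iP_i(\eta^6u)|\le C\eta^6|w|\Theta$, we obtain
\[
\frac d{dt}\E_0(\eta^6u)\le-\min\{1,B\}Z^2+CZY^{1/2}(X+Y)\le CY^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We first prove $(iii)$. The Gagliardo--Nirenberg inequalities give
\[
\E_0(u)^{2(d+3)/(d+2)}\le C\|D^2u\|_3^3,\qquad \E(u)\le C(\E_0(u)+\kappa),\qquad\|u\|_3^3\le C\E_0(u)^{2d/(d+2)}.
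\]
By \eqref{D2} and \eqref{EI}, $E(t):=\E(u(t))$ satisfies $E^{2(d+3)/(d+2)}\le C(\kappa-E')$. The bound on $E$ follows by comparison, and then
\begin{equation}\label{L3}
\int_0^t\|u\|_3^3\,ds\le Ct^{(4-d)/(d+4)}\qquad\text{if }\kappa t\le1.
\end{equation}

Let $u_0$ vanish on a ball $B_R(x_0)$ with $\kappa R\le1$. Let $Y_k$ be the integral of $|u|^3$ over $(0,t)\times B_{R_k}(x_0)$, where $R_k:=(1+2^{-k})R/2$. Choose $\eta$ supported in $B_{R_k}(x_0)$ and equal to $1$ on $B_{R_{k+1}}(x_0)$. Lemma~\ref{L32} and the inequality $\|h\|_3^3\le CR^{3-d/2}\|\nabla h\|_2^3$ for $h\in H_0^1(B_R(x_0))$ give
\[
Y_{k+1}\le C\,2^{9k}\,t\,R^{-6-d/2}\,Y_k^{3/2}.
\]
Hence $Y_k\to0$ as soon as $Ct^2Y_0\le R^{12+d}$. By \eqref{L3} this holds for $R=C_1t^{1/(d+4)}$ with $C_1\ge1$ large, and then $u(t)$ vanishes near $x_0$. This proves the claim for all $t$ if $\kappa=0$, and for $t\le t_1:=C_1^{-(d+4)}$ if $\kappa=1$. In the latter case we repeat the argument from the times $t_1,2t_1,\dots$

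Finally, by \cite[Lemma~4.3]{LM14} and the equicontinuity estimate in its proof, $u_{\tau_k}\to u$ in $L_2(0,T;H^1)$ and in $L_2(\R^d)$ uniformly on $[0,T]$, for all $T$. The nonincreasing functions $\E(u_{\tau_k})$ thus converge in $L_{1,\rm loc}([0,\infty))$ to the continuous function $\E(u)$, and agree with it at $t=0$. They therefore converge locally uniformly. If $t_k\to t$, then $u_{\tau_k}(t_k)\rightharpoonup u(t)$ in $H^1$ with convergence of $\E_0$, hence strongly. As $u\in C([0,T];H^1)$, the proof is complete.
\end{proof}

\section{A self-similar solution}\label{S4}

From now on $d=1$ and $a=b=c=0$. We set
\[
\alpha:=B,\qquad\beta:=1/A,\qquad\gamma:=1-\alpha\beta\in(0,1),
\]
and look for a solution of the form
\begin{equation}\label{ustar}
u^*(t,x):=t\big(\beta F(y),G(y)\big),\qquad y:=x/\sqrt t.
\end{equation}

\begin{prop}\label{PS}
There are $y_1\in[-\frac1{10},\frac1{10}]$, $y_2:=y_1+1$, $k_\pm>0$, and nonnegative functions $F,G\in C^1(\R)$ with the following properties.
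\begin{itemize}
\item[$(i)$] $\{F>0\}=(y_1,\infty)$ and $\{G>0\}=(-\infty,y_2)$. Both functions are smooth on each of the three closed intervals delimited by $y_1$ and $y_2$, and $F''(y_1+)>0$, $G''(y_2-)>0$.
\item[$(ii)$] $F+\alpha G\in C^3((y_1,\infty))$ and $\beta F+G\in C^3((-\infty,y_2))$, and on these intervals
\[
\phi:=(F+\alpha G)'''=\frac y2-\frac3{2F}\int_{y_1}^yF,\qquad\psi:=(\beta F+G)'''=\frac y2+\frac3{2G}\int_y^{y_2}G.
\]
\item[$(iii)$] $F-k_+y^2$ decays rapidly as $y\to\infty$, and $G-k_-y^2$ as $y\to-\infty$.
\end{itemize}
\end{prop}

By $(ii)$ we have $(F\phi)'=yF'/2-F$ and $(G\psi)'=yG'/2-G$. Thus $u^*$ solves \eqref{P}, the velocities of the two fluids being $t^{-1/2}\phi$ and $t^{-1/2}\psi$.

We begin with the regions occupied by one fluid only. For $\bd=(z_0,M_0,U_0,U_1,U_2)$ in $\mathcal O:=\R\times(0,\infty)^2\times\R^2$, let $(M,U)$ solve
\begin{equation}\label{tail}
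M'=U,\quad UU'''=J:=\tfrac z2U-\tfrac32M,\qquad(M,U,U',U'')(z_0)=(M_0,U_0,U_1,U_2),
\end{equation}
on the maximal interval $[z_0,z_*)$ on which $U>0$. Then $U'''\le z/2$ and
\begin{equation}\label{J}
\begin{gathered}
J'=\frac z2U'-U,\qquad J''=\frac{zU''-U'}2,\qquad J'''=\frac z{2U}J,\\
\Big(\frac U{z^2}\Big)'=\frac{2J'}{z^3},\qquad\Big(\frac M{z^3}\Big)'=\frac{2J}{z^4}.
\end{gathered}
\end{equation}
Let $\cS_-$ be the set of those $\bd$ for which $z_*<\infty$. Let $\cS_+$ be the set of those for which $J,J',J''$ are all positive at some $z>0$.

\begin{lemma}\label{LT}
\begin{itemize}
\item[$(i)$] $\cS_+$ and $\cS_-$ are open and disjoint. If $J,J',J''$ are all negative at some $z>0$, then $\bd\in\cS_-$.
\item[$(ii)$] If $\bd\notin\cS_+\cup\cS_-$, there is $k>0$ such that $U-kz^2$ decays rapidly.
\item[$(iii)$] Let $\delta>0$. Assume that $|z_0|\le2$, $U_0\ge\delta$, $U_1\ge-1/\delta$, that $|J|+|J'|+|J''|\le1/\delta$ at $z_0$, and that $\pm J''(z_0)\ge\delta$. If $U_2$ is large enough in terms of $\delta$, then $\bd\in\cS_\pm$.
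\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\bd$ in $(i)$ and $(ii)$, and on $\delta$ in $(iii)$.

$(i)$ Let $z_*<\infty$. Since $U'''\le z/2$, the functions $U''$ and $U$ have limits at $z_*$, and that of $U$ is zero by maximality. If $U''$ were bounded below, then $U\le C(z_*-z)$, and \eqref{tail} would force $U''\to-\infty$. So $U''\to-\infty$, and $U',U'',J$ are all negative near $z_*$.

Conversely, once these three signs hold they persist. Indeed, $U'''<0$ while $J<0$, the inequality $J<0$ is automatic for $z\le0$, and $J'<0$ for $z>0$ while $U'<0$. Then $U$ is concave and decreasing, so $z_*<\infty$. Hence $\cS_-$ is open. The set $\cS_+$ is open by definition.

By \eqref{J}, a common strict sign of $J,J',J''$ persists for $z>0$. If it is positive, then $U>3M/z$ and $z_*=\infty$. Suppose it is negative and $z_*=\infty$. For large $z$ we get successively $U\le Cz^2$, $J\le-z^2/C$, $J'''\le-z/C$, and $(U/z^2)'\le-1/C$, which is absurd.

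$(ii)$ Here $z_*=\infty$, and $J,J',J''$ never have a common strict sign for $z>0$. Fix $z_1>\max\{z_0,0\}$. The function $\Lambda:=JJ''-(J')^2/2$ satisfies $\Lambda'=zJ^2/(2U)\ge0$ on $[z_1,\infty)$. If it became positive, then $J,J'',J'''$ would keep a common sign from then on, and $J'$ would eventually take it. Hence $\Lambda\le0$ and
\begin{equation}\label{J2}
\int_{z_1}^\infty\frac{zJ^2}U\,dz<\infty.
\end{equation}
At a zero of $J''$ we have $(J')^2\le-2\Lambda(z_1)$. So if $J'$ were unbounded, $J'J''$ would eventually be positive and $J$ would take the sign of $J'$. Therefore $J'$ is bounded, and \eqref{J} gives $U=kz^2+O(1)$ with $k\ge0$.

If $k=0$, then $\int^\infty zJ^2dz<\infty$ by \eqref{J2}, and $M(z)=-2z^3\int_z^\infty J(s)s^{-4}ds\to0$. This contradicts $M\ge M_0$. Thus $k>0$.

For large $R$, let $\omega\ge0$ be a standard cut-off equal to $1$ on $[R,2R]$ and supported in $I:=[R/2,4R]$. Since $2\Lambda=(J^2)''-3(J')^2$,
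\[
\int\omega\frac{zJ^2}{2U}\,dz=\frac32\int\omega'(J')^2dz-\frac12\int\omega'''J^2dz.
\]
On $I$ the coefficient $z/U$ is comparable to $1/R$. Thus $|J'''|\le C|J|/R$, and interpolation gives $\|J'\|_{L_2(I)}\le CR^{-1/3}\|J\|_{L_2(I)}$. We arrive at
\[
\|J\|_{L_2(R,2R)}^2\le CR^{-2/3}\|J\|_{L_2(I)}^2.
\]
Starting from $J=O(z)$ and iterating, we get $\|J\|_{L_2(R,2R)}=O(R^{-N})$ for all $N$. By \eqref{J}, $J$ and $U-kz^2$ decay rapidly.

$(iii)$ Choose $Z=Z(\delta)>2$ so large that the second order Taylor polynomial of $\pm J$ at $z_0$, and its derivative, exceed $1$ at $Z$. As long as $z\le Z$ and $U\ge\delta/2$, $J$ is bounded by \eqref{J}, and so is $U'''=J/U$. For large $U_2$ this gives $U\ge3\delta/4+U_2(z-z_0)^2/4$, which therefore holds on all of $[z_0,Z]$. Consequently $\int_{z_0}^Z|J'''|dz\to0$ uniformly as $U_2\to\infty$. So $J,J',J''$ have the sign $\pm$ at $Z$.
\end{proof}

By Lemma~\ref{LT}, the function
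\[
\Xi(\bd):=\dist(\bd,\mathcal O\setminus\cS_+)-\dist(\bd,\mathcal O\setminus\cS_-)
\]
is continuous on $\mathcal O$, positive on $\cS_+$, negative on $\cS_-$, and zero elsewhere.

\begin{proof}[Proof of Proposition~\ref{PS}]
We solve the equations on $[y_1,y_2]$ and match them to two solutions of \eqref{tail} in a single fixed point argument. Write $\ell=y_1$, $s=y-\ell\in[0,1]$, and $\sigma=1-s$. Let $\ell_0:=\min\{1,1/\beta\}/10$ and let $K$ be large. Constants do not depend on $K$.

\emph{Step 1: a fixed point.} Let $\mathcal X$ be the closed convex set of all
\[
(\phi,\psi,\ell,h)\in C([0,1])^2\times[-\ell_0,\ell_0]\times[K^{-2},\tfrac1{100}]
\]
with $|\phi|\le2\ell_0$ and $2/5\le\psi(s)\le\min\{2/s,K^3\}$. Given such a point, define $F$ and $G$ on $[0,1]$ by
\begin{align*}
\gamma F'''&=\phi-\alpha\psi,& F(0)=F'(0)&=0,& F''(0)&=K,\\
\gamma G'''&=\psi-\beta\phi,& G(1)=G'(1)&=0,& G(0)&=h.
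\end{align*}
Then $(F+\alpha G)'''=\phi$ and $(\beta F+G)'''=\psi$. With $R(\tau):=G'''(1-\tau)$ we have $1/5\le R(\tau)\le C/(1-\tau)$ and
\begin{equation}\label{G}
G=\sigma^2\Big(h+\frac12\int_0^1(1-\tau)^2R\,d\tau\Big)-\frac12\int_0^1(\sigma-\tau)_+^2R\,d\tau.
\end{equation}
It follows that $h\sigma^2\le G\le C\sigma^2$, that $0<G''(1)\le C$, and that
\begin{equation}\label{theta}
\theta:=G'(0)=\int_0^1\tau(1-\tau)R\,d\tau-2h\in[\tfrac1{75},C].
\end{equation}
Since $\int_0^1\psi\,ds\le C\ln K$,
\begin{equation}\label{FG}
F''=K+O(\ln K),\qquad G''=O(\ln K).
\end{equation}

Let $M(s):=\int_0^sF$ and $N(s):=\int_s^1G$. By \eqref{G}, $\Gamma:=G/\sigma$ is a nonnegative concave function of $\sigma\in[0,1]$. Hence $\tau\Gamma(\sigma)/\sigma\le\Gamma(\tau)\le\Gamma(\sigma)/s$ for $\tau\le\sigma$, and so
\[
\frac\sigma3\le\frac NG\le\min\Big\{\frac1{2s},\frac Ch\Big\}.
\]
We set
\[
\tilde\phi:=\frac{\ell+s}2-\frac{3M}{2F}=\frac\ell2+O\Big(\frac{\ln K}K\Big),\qquad\tilde\psi:=\frac{\ell+s}2+\frac{3N}{2G}.
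\]
For large $K$ these functions obey the bounds defining $\mathcal X$. For fixed $K$ they are uniformly Lipschitz continuous, because $F/s^2$ and $G/\sigma^2$ are bounded in $C^1$ and bounded away from zero. Next, let
\begin{align*}
\bd_F&:=\big(1+\ell,\ M(1),\ F(1),\ F'(1),\ F''(1)+\alpha G''(1)\big),\\
\bd_G&:=\big(-\ell,\ N(0),\ h,\ -\theta,\ G''(0)+\beta K\big).
\end{align*}
Let $\tilde\ell$ be the projection of $\ell-\Xi(\bd_F)$ onto $[-\ell_0,\ell_0]$, and $\tilde h$ that of $h-\Xi(\bd_G)$ onto $[K^{-2},\frac1{100}]$. The map $(\phi,\psi,\ell,h)\mapsto(\tilde\phi,\tilde\psi,\tilde\ell,\tilde h)$ is continuous and compact from $\mathcal X$ to itself. By Schauder's theorem it has a fixed point, which we consider from now on.

\emph{Step 2: $\Xi(\bd_F)=0$ for large $K$.} By \eqref{J} and \eqref{FG}, the solution of \eqref{tail} with data $\bd_F$ satisfies
\begin{equation}\label{JF}
(J,J',J'')(1+\ell)=K\ell\,\big(\tfrac14,\tfrac12,\tfrac12\big)+O(\ln K).
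\end{equation}
If $\ell=\pm\ell_0$, then $\bd_F\in\cS_\pm$ and $\tilde\ell\ne\ell$. So $\ell$ is an interior point, and $\tilde\ell=\ell$ means that $\Xi(\bd_F)=0$.

\emph{Step 3: $\Xi(\bd_G)=0$ for large $K$.} As in Step 2, it suffices to show that $\bd_G\in\cS_-$ if $h=K^{-2}$ and that $\bd_G\in\cS_+$ if $h=1/100$.

Let $h=K^{-2}$. By \eqref{FG} and $U'''\le z/2$, the solution with data $\bd_G$ satisfies $U(z_0+\xi)\le K^{-2}-\theta\xi+\beta K\xi^2$ for $0\le\xi\le1$, as long as it exists. This bound is negative at $\xi=\theta/(2\beta K)$, so $\bd_G\in\cS_-$.

Suppose now that $h=1/100$ along a sequence $K\to\infty$. Then $\psi=\tilde\psi\le C$, so $\ln K$ may be replaced by $1$ in all the estimates above. Since $\Xi(\bd_F)=0$, \eqref{JF} and Lemma~\ref{LT}~$(i)$ show that $K\ell$ is bounded. Hence $\phi=O(1/K)$. The function
\[
(\ell+s)(F+\alpha G)''-(F+\alpha G)'
\]
has derivative $(\ell+s)\phi$. Comparing its values at $s=1$ and $s=0$, we find for the data $\bd_F$ that
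\[
2J''(1+\ell)=K\ell-\alpha\theta+O(1/K).
\]
By Lemma~\ref{LT}~$(iii)$ and $\Xi(\bd_F)=0$, we must have $K\ell-\alpha\theta\to0$. For the data $\bd_G$, the values $J(-\ell)$ and $J'(-\ell)$ are bounded, while
\[
2J''(-\ell)=\theta-\ell\big(G''(0)+\beta K\big)=(1-\alpha\beta)\theta+o(1).
\]
Since $\alpha\beta<1$, \eqref{theta} and Lemma~\ref{LT}~$(iii)$ give $\bd_G\in\cS_+$ for large $K$.

\emph{Step 4: conclusion.} Fix $K$ large and return to the variable $y$. For $y>y_2$ let $G:=0$ and $F(y):=U(y)$, with $U$ given by $\bd_F$. For $y<y_1$ let $F:=0$ and $G(y):=U(-y)$, with $U$ given by $\bd_G$. The last components of $\bd_F$ and $\bd_G$ make $(F+\alpha G)''$ continuous at $y_2$ and $(\beta F+G)''$ continuous at $y_1$. This gives $(ii)$, and $(iii)$ follows from Lemma~\ref{LT}~$(ii)$.

Finally, if $F,G\in C^j([y_1,y_2])$ with $j\ge3$, then $F/s^2$ and $G/\sigma^2$ are positive functions of class $C^{j-2}$. Hence $\phi,\psi\in C^{j-2}$ and $F,G\in C^{j+1}$ on $[y_1,y_2]$. This proves $(i)$.
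\end{proof}

\section{Non-uniqueness}\label{S5}

Fix two functions $h_0^\pm$ on intervals $[0,L_\pm]$ which satisfy the assumptions of Lemma~\ref{LA2}, equal $k_\pm x^2$ near $x=0$, and have integrals $A$ and $1$, respectively. Let $m\ge3$ be an odd integer, to be chosen at the end, and let $n:=2m+1$. Pick $\varphi\in C_0^\infty([0,\min L_\pm))$ with $\int\varphi=0$ and $\varphi=x^n$ near $0$. Pick $\e>0$ so small that $\|\e\varphi\|_{C^2}\le1$ and that $h_0^\pm+\e\varphi$ still satisfy the assumptions of Lemma~\ref{LA2}. Let $h^\pm$ be the corresponding solutions, extended by zero, and set
\[
u^s(t,x):=\big(\beta h^+(t,x),\,h^-(t,-x)\big),\qquad u_0:=u^s(0)\in\cK_2.
\]

In this section $C$ may depend on $F,G,h_0^\pm$, \emph{but not on $m$}. Constants $C_m$ and the time $T\in(0,1)$ may depend on $m$, and $T$ is decreased whenever necessary. In particular, a quantity bounded by $C_m$ is bounded by $1/t$ on $(0,T]$.

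\begin{lemma}\label{L51}
For $t\in[0,T]$ the components of $u^s(t)$ have zero product, and $u^s$ is a weak solution on $[0,T]$. Moreover,
\begin{equation}\label{flat}
\big|\p_t^j\p_x^l(h^\pm-k_\pm x^2)\big|\le C_mt^{(n-l)/4-j}\qquad\text{for }t^{1/4}\le x\le2t^{1/4},\ j\le1,\ l\le5.
\end{equation}
\end{lemma}

\begin{proof}
We drop the signs $\pm$. Up to the boundary of the support, $r:=h-kx^2$ is smooth and solves
\[
\p_tr+k\p_x(x^2\p_x^3r)=-\p_x(r\p_x^3r),
\]
with $r(0,x)=\e x^n$ near $0$. Give $x$ weight $1$ and $t$ weight $2$. We have $\p_x(x^2\p_x^3x^l)=l(l-1)^2(l-2)x^{l-2}$. By induction on the power of $t$, the Taylor series of $r$ at the origin is
\[
\e\sum_{j=0}^m\nu_j(-kt)^jx^{n-2j}+\text{terms of weight larger than }n,\qquad\nu_j>0.
\]
This gives \eqref{flat}. The left contact point $\zeta(t)$ solves $\p_xh(t,\zeta(t))=0$. As $m$ is odd,
\[
\zeta(t)=\tfrac12\e\nu_mk^{m-1}t^m+O(t^{m+1})>0\qquad\text{for }t\in(0,T].
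\]
The two droplets thus move apart, and \eqref{P} decouples. Finally, $h\p_x^2h$ is Lipschitz continuous on $\R$, so \eqref{weak} holds with bounded $w_i$.
\end{proof}

We now insert \eqref{ustar} at the point of contact. Let $\chi\in C_0^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$, and set
\[
\bar u:=\chi(x/t^{1/4})\,u^*+\big(1-\chi(x/t^{1/4})\big)u^s,\qquad\bar p:=-\bA\p_x^2\bar u.
\]
The functions $\bar u$ and $\p_x\bar u$ are locally Lipschitz continuous for $t>0$, each set $\{\bar u_i(t)>0\}$ is an interval, and $\bar u(t)\to u_0$ in $H^1$ as $t\to0$. The pressure $\bar p_i$ jumps at the ends of that interval. We extend it continuously from the inside, so that it stays below $\bar p_i$ outside.

\begin{lemma}\label{L52}
There are functions $V,\pi_1,\pi_2$ on $(0,T]\times\R$ with the following properties, in which
\[
\bar v_i:=-\p_x\pi_i/\mu_i,\qquad\lambda_i:=\bar p_i-\pi_i,\qquad\rho_i:=\p_t\bar u_i+\p_x(\bar u_i\bar v_i),\qquad D:=\p_t+V\p_x.
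\]
\begin{itemize}
\item[$(a)$] $\pi_i$ is Lipschitz continuous on $[t_0,T]\times\R$ for each $t_0>0$. For each $t$, $\bar v_i(t)$ is Lipschitz continuous and $V(t)\in C_0^\infty(\R)$.
\item[$(b)$] $\lambda_i=0$ on $\{\bar u_i>0\}$ and $\lambda_i\ge1/C$ a.e. on $\{\bar u_i=0\}$. The distribution $D\lambda_i$ is a function, and $|D\lambda_i|\le C\lambda_i/t$.
\item[$(c)$] $\bar v_i=V$ outside a closed interval $I_i(t)\subset[-3\sqrt t,3\sqrt t]$. On $I_i(t)$ we have $\bar u_i\ge t/C$ and $|\bar v_i-V|\le C/\sqrt t$.
\item[$(d)$] $|\p_xV|\le C/t$ and $\int(\sqrt t+|x|)(\p_x^2V)^2dx\le C/t^2$.
\item[$(e)$] $\rho$ is smooth, vanishes for $|x|\ge2t^{1/4}$, and $|\rho|+|\p_x\rho|\le C_mt^{(m-2)/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\{\bar u_i>0\}$ set $\pi_i:=\bar p_i$. For $|x|\le t^{1/4}$ this gives $\bar v_1=t^{-1/2}\phi(y)$ and $\bar v_2=t^{-1/2}\psi(y)$. The residual $\rho$ vanishes outside the zone $t^{1/4}\le|x|\le2t^{1/4}$. In that zone, by Proposition~\ref{PS}~$(iii)$ and \eqref{flat}, $\bar u$ differs from the stationary solution $(\beta k_+x_+^2,k_-x_-^2)$ by a function obeying the bounds \eqref{flat}. This proves $(e)$. It also shows that $\|\bar p\|_\infty\le C$, and that $\p_t\p_x^2\bar u$ and $\p_x^l\bar u$, $l\le5$, are bounded by $C_m$ in the zone.

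Choose $V_*\in C^\infty(\R)$ with
\[
V_*=\phi\ \text{ on }[y_1,y_1+\tfrac13]\cup[y_2+1,\infty),\qquad V_*=\psi\ \text{ on }(-\infty,y_1-1]\cup[y_2-\tfrac13,y_2].
\]
It decays rapidly. Let $V:=t^{-1/2}V_*(y)$ for $|x|\le t^{1/4}$. On the rest of $\supp\bar u(t)$, let $V:=\bar v_1$ for $x>0$ and $V:=\bar v_2$ for $x<0$. Beyond the two outer contact points, continue $V$ smoothly and cut it off so quickly that its $L_1$-norm there is as small as we please. Finally, extend $\pi_i$ continuously to $\{\bar u_i=0\}$ by requiring that $\bar v_i=V$ there. Then $(a)$, $(c)$, and $(d)$ hold, with
\[
I_1=\sqrt t\,[y_1+\tfrac13,y_2+1],\qquad I_2=\sqrt t\,[y_1-1,y_2-\tfrac13].
\]

We turn to $(b)$. Beyond the outer contact point of the $i$-th fluid, $\lambda_i\ge1/C$ because $(h_0^\pm)''(L_\pm)>0$. For $x>x_2:=y_2\sqrt t$ we have
\[
\lambda_2(t,x)=\bar p_2(t,x)-\bar p_2(t,x_2-)+B\int_{x_2}^xV\,dx',\qquad\lambda_2(t,x_2+)=B\gamma G''(y_2-)>0.
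\]
The right-hand side of the first identity is bounded by $C$, since $V=-\p_x\bar p_1$ on the part of $\{\bar u_1>0\}$ where $y\ge y_2+1$. We are free to modify $V_*$ on $(y_2,y_2+1)$. Adding to it a large nonnegative bump, located just to the right of $y_2$ and independent of $m$, we achieve $\lambda_2\ge1/C$ for all $x>x_2$. Likewise $\lambda_1(t,y_1\sqrt t-)=\gamma F''(y_1+)>0$, and a nonpositive bump just to the left of $y_1$ gives $\lambda_1\ge1/C$ for all $x<y_1\sqrt t$.

The functions $\lambda_i$ are piecewise smooth and jump only along the four contact curves. These are trajectories of $V$, by Lemma~\ref{LA2} and because $\phi(y_1)=y_1/2$ and $\psi(y_2)=y_2/2$. So $D\lambda_i$ has no singular part. For $|x|\le t^{1/4}$ we have $\lambda_i=\Lambda_i(y)$ with $\Lambda_i'$ decaying rapidly, whence
\[
|D\lambda_i|=t^{-1}\big|(V_*-y/2)\Lambda_i'\big|\le C/t.
\]
Elsewhere $|D\lambda_i|\le C_m$. To see this, note that $\pi_2-B\bar p_1$ is independent of $t$ and $x$ on $\{\bar u_1>0,\ y\ge y_2+1\}$, and similarly on the left. As $D\lambda_i=0$ on $\{\bar u_i>0\}$, this proves $(b)$.
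\end{proof}

Let $u$ be a weak solution on $[t_0,\infty)$ with compactly supported $u(t_0)$, where $t_0\in(0,T)$. With $e:=u-\bar u$, we define the relative energy
\begin{equation}\label{R}
\cR:=\E_0(u)-\E_0(\bar u)-\int\pi\cdot e\,dx=\E_0(e)+\int\lambda\cdot u\,dx.
\end{equation}

\begin{lemma}\label{L53}
The function $\cR$ is absolutely continuous on $[t_0,T]$. There is $C_*$, independent of $m$ and $t_0$, such that at almost every time at which $\cR\le t^2$ we have
\begin{gather}
|e(t,x)|\le C(\sqrt t+|x|)^{1/2}\cR^{1/2},\label{pt}\\
\cR'\le\frac{C_*}t\cR+C_mt^{m-1}.\label{Gr}
\end{gather}
\end{lemma}

\begin{proof}
Each $\bar u_i$ vanishes on an interval of length $\sqrt t$ inside $[-3\sqrt t,3\sqrt t]$. By $(b)$, the mean of $e_i=u_i\ge0$ over that interval is at most $C\cR/\sqrt t\le C\sqrt t\,\cR^{1/2}$. Together with $\|\p_xe\|_2^2\le C\cR$ this gives \eqref{pt}. On $I_i$ we deduce that $|e_i|\le Ct^{5/4}$, so that $u_i\ge t/C$ there.

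By Theorem~\ref{T1}, $u(t)$ has compact support. Write $\sqrt{u_i}w_i=-u_iv_i$, $z_i:=v_i-\bar v_i$, and $q:=-\bA\p_x^2e$. Since $\p_t\bar u_i=0$ a.e. on $\{\bar u_i=0\}$, we have $\frac d{dt}\E_0(\bar u)=\int\pi\cdot\p_t\bar u\,dx$. We differentiate the first expression in \eqref{R}, using \eqref{EI} and the first equation in \eqref{weak}, and obtain
\begin{equation}\label{R1}
\cR'=-\sum_i\mu_i\int u_iz_i^2\,dx-\sum_i\mu_i\int u_iz_i\bar v_i\,dx-\int\p_t\pi\cdot e\,dx.
\end{equation}
As $p-\pi=q+\lambda$, the second equation in \eqref{weak} gives
\[
\mu_i\int u_iz_i\xi\,dx=\int(q_i+\lambda_i)\p_x(u_i\xi)\,dx
\]
for compactly supported $\xi\in H^1$. By $(c)$ and the lower bound for $u_i$ on $I_i$, we may take $\xi=V+\bar u_i(\bar v_i-V)/u_i$. For this choice
\[
u_i\xi=e_iV+\bar u_i\bar v_i=u_i\bar v_i-e_i(\bar v_i-V).
\]
Since $\lambda_i\p_x(\bar u_i\bar v_i)=0$, we get
\begin{equation}\label{R2}
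\mu_i\int u_iz_i\bar v_i\,dx=\int\big[(q_i+\lambda_i)\p_x(e_iV)+q_i(\rho_i-\p_t\bar u_i)+\mu_ie_iz_i(\bar v_i-V)\big]dx.
\end{equation}
Next, $-\bA\p_x^2\p_t\bar u=\p_t\pi+D\lambda-V\p_x\lambda$ in the sense of distributions. Testing with $e$ yields
\begin{equation}\label{R3}
\int q\cdot\p_t\bar u\,dx=\int\big[(\p_t\pi+D\lambda)\cdot e+\lambda\cdot\p_x(eV)\big]dx.
\end{equation}
We combine \eqref{R1}--\eqref{R3} and integrate by parts:
\begin{align*}
\cR'={}&-\sum_i\mu_i\int\big[u_iz_i^2+e_iz_i(\bar v_i-V)\big]dx+\int D\lambda\cdot e\,dx\\
&-\int\bA\p_xe\cdot\Big(\frac32\,\p_xV\,\p_xe+\p_x^2V\,e+\p_x\rho\Big)dx.
\end{align*}
By Young's inequality, $(c)$, and \eqref{pt}, the first sum is at most
\[
C\sum_i\int_{I_i}\frac{e_i^2(\bar v_i-V)^2}{u_i}\,dx\le\frac Ct\cR.
\]
The second term is at most $Ct^{-1}\int\lambda\cdot u\,dx$ by $(b)$. By $(d)$ and \eqref{pt}, the last integral is bounded by $C\cR/t+Ct\|\p_x\rho\|_2^2$. Now \eqref{Gr} follows from $(e)$.
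\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix an odd integer $m\ge\max\{3,C_*+1\}$. The first solution is $u^s$, continued beyond $T$ by the existence theorem of \cite{LM14}.

For $t_0\in(0,T)$, let $u^{t_0}$ be a weak solution on $[t_0,\infty)$ with
\[
u^{t_0}_i(t_0)=\bar u_i(t_0)/\|\bar u_i(t_0)\|_1.
\]
By $(e)$ we have $\|\bar u_i(t_0)\|_1=1+O(t_0^{m/2})$, so that $\cR(t_0)\le C_mt_0^m$. As long as $\cR\le t^2$, \eqref{Gr} gives
\[
\cR(t)\le(t/t_0)^{C_*}\cR(t_0)+C_m\int_{t_0}^t(t/s)^{C_*}s^{m-1}ds\le C_mt^m.
\]
The right-hand side is smaller than $t^2$ if $T$ is small, independently of $t_0$. The estimate thus holds on $[t_0,T]$, and \eqref{pt} yields
\begin{equation}\label{close}
|u^{t_0}-u^*|(t,x)\le C_mt^{7/4}\qquad\text{for }t_0\le t\le T,\ |x|\le2\sqrt t.
\end{equation}

Consider the functions $u^{t_0}(t_0+\cdot)$ on any interval $[0,S]$. By Theorem~\ref{T1} and \eqref{D2}, they are supported in a fixed compact set and bounded in $L_\infty(0,S;H^1)\cap L_2(0,S;H^2)$. Their fields $w_i$ are bounded in $L_2$, so their time derivatives are bounded in $L_2(0,S;H^{-1})$. By \cite{Si87} and a diagonal argument, along some sequence $t_0\to0$ they converge, for every $S$, uniformly on $[0,S]\times\R$ and in $L_2(0,S;H^1)$, while $p$ and $w_i$ converge weakly in $L_2$. We may therefore pass to the limit in \eqref{weak}. The limit $u=(f,g)$ is a weak solution with $u(0)=u_0$, and it inherits \eqref{close} on $(0,T]$. Consequently,
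\[
\int f(t)g(t)\,dx\ge t^{5/2}\Big(\beta\int_{y_1}^{y_2}FG\,dy-C_mt^{3/4}\Big).
\]
Since $FG>0$ on $(y_1,y_2)$, the theorem follows after decreasing $T$ once more.
\end{proof}

\appendix
\section{Auxiliary results}

The first lemma is a case of an inequality of Lions and Villani \cite{LV95}.

\begin{lemma}\label{LA1}
If $s\in[2,3]$ and $0\le h\in W^2_s(\R^d)$, then $\|\nabla\sqrt h\|_{2s}^2\le C\|D^2h\|_s$, with $C$ independent of $s$.
\end{lemma}

\begin{proof}
For $0\le h\in C_0^\infty$ and $\e>0$, an integration by parts gives
\[
\int\frac{|\p_kh|^{2s}}{(h+\e)^s}\,dx=\frac{2s-1}{s-1}\int\frac{|\p_kh|^{2s-2}}{(h+\e)^{s-1}}\,\p_k^2h\,dx.
\]
Hence $\||\p_kh|^2/(h+\e)\|_s\le3\|\p_k^2h\|_s$. This extends to all $h$ by density and Fatou's lemma, and it remains to let $\e\to0$.
\end{proof}

Short time existence of classical droplets is due to Giacomelli and Kn\"upfer \cite{GK10}. We include a proof of the form we need. It uses mass coordinates as in \cite{Gn15}, and the fact that the linearized operator is, to leading order, the square of a second order operator, see \cite{Se18}.

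\begin{lemma}\label{LA2}
Let $h_0\in C^\infty([0,L])$ be positive in $(0,L)$, with $h_0=h_0'=0<h_0''$ at both endpoints. There are $T>0$, smooth functions $\zeta_-<\zeta_+$ on $[0,T]$, and a smooth solution $h$ of
\[
\p_th+\p_x(h\p_x^3h)=0\quad\text{on }\{0\le t\le T,\ \zeta_-(t)\le x\le\zeta_+(t)\},\qquad h(0)=h_0,
\]
which is positive for $\zeta_-<x<\zeta_+$ and satisfies $h=\p_xh=0<\p_x^2h$ and $\zeta_\pm'=\p_x^3h$ at $x=\zeta_\pm$.
\end{lemma}

\begin{proof}
Let $\omega:=1-\xi^2$ for $\xi\in[-1,1]$. By scaling we may assume that $\int h_0=\int\omega^2$. The relation $\int_0^{X_0(\xi)}h_0=\int_{-1}^\xi\omega^2$ defines a smooth diffeomorphism $X_0:[-1,1]\to[0,L]$, as one sees by taking cube roots at the endpoints. It suffices to find a smooth solution of
\begin{equation}\label{X}
\p_tX=(Y^{-1}\p_\xi)^3(\omega^2/Y),\qquad Y:=\p_\xi X>0,\qquad X(0)=X_0.
\end{equation}
Indeed, $h(t,X(t,\xi)):=\omega^2/Y$ and $\zeta_\pm:=X(\cdot,\pm1)$ then have the stated properties.

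Let $\mathcal L:=\omega\p_\xi^2-6\xi\p_\xi$ and $Z:=\omega Y'=\mathcal LX+6\xi Y$, where primes denote $\p_\xi$. The right-hand side of \eqref{X} equals
\[
-Y^{-5}\big[\omega^2Y'''+4(\omega^2)'Y''+6(\omega^2)''Y'\big]=-Y^{-5}\big[\mathcal L^2X-10Z-36\xi Y\big]
\]
plus a combination of $1$, $\omega(Y')^2$, $\omega^2(Y')^3$, and $\omega^2Y'Y''$, with coefficients that are smooth functions of $\xi$ and $Y>0$. Since $\omega^2Y'Y''=\omega Y'Z'+2\xi\omega(Y')^2$, equation \eqref{X} takes the form
\[
\p_tX+Y^{-5}\mathcal L^2X=\mathcal N\big(\xi,Y,Z,\omega(Y')^2,\omega Y'Z'\big)
\]
with $\mathcal N$ smooth.

We regard functions of $\xi=\cos\theta$ as zonal functions on the sphere $\mathbb S^6$. Then $\mathcal L$ is the Laplace--Beltrami operator and $\omega Y'Z'=\nabla Y\cdot\nabla Z$. From $(\omega^3Y)'=\omega^2\mathcal LX$ we get, near the pole $\theta=0$,
\[
Y(\theta)=-\int_0^1\frac{\theta\sin^5(s\theta)}{\sin^6\theta}\,(\mathcal LX)(s\theta)\,ds,
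\]
and similarly near the other pole. Hence $X\mapsto(Y,Z)$ loses two derivatives in the parabolic H\"older spaces of zonal functions on $\mathbb S^6$.

We thus have a uniformly parabolic fourth order equation on a closed manifold, whose leading coefficient and right-hand side depend smoothly on $X$ with a loss of at most three derivatives. The Schauder estimates and the contraction principle give a zonal solution on a short time interval. Bootstrapping shows that it is smooth up to $t=0$. Applying the formula for $Y$ repeatedly, we see that it is also a smooth function of $(t,\xi)\in[0,T]\times[-1,1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD95} E.~Beretta, M.~Bertsch, and R.~Dal Passo, \emph{Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation}, Arch. Rational Mech. Anal. 129 (1995), 175--200.

\bibitem{Be96a} F.~Bernis, \emph{Finite speed of propagation and continuity of the interface for thin viscous flows}, Adv. Differential Equations 1 (1996), 337--368.

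\bibitem{Be96b} F.~Bernis, \emph{Integral inequalities with applications to nonlinear degenerate parabolic equations}, in: Nonlinear Problems in Applied Mathematics, SIAM, Philadelphia, 1996, 57--65.

\bibitem{BDGG98} M.~Bertsch, R.~Dal Passo, H.~Garcke, and G.~Gr\"un, \emph{The thin viscous flow equation in higher space dimensions}, Adv. Differential Equations 3 (1998), 417--440.

\bibitem{CEFF24} J.~A. Carrillo, A.~Esposito, C.~Falc\'o, and A.~Fern\'andez-Jim\'enez, \emph{Competing effects in fourth-order aggregation-diffusion equations}, Proc. London Math. Soc. 129 (2024), arXiv:2307.14706.

\bibitem{CJSY26} J.~A. Carrillo, A.~J\"ungel, J.~Skrzeczkowski, and Y.~Yao, \emph{Non-uniqueness of weak solutions to cross-diffusion systems with advection}, arXiv:2606.25783.

\bibitem{DGG01} R.~Dal Passo, L.~Giacomelli, and G.~Gr\"un, \emph{A waiting time phenomenon for thin film equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 30 (2001), 437--463.

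\bibitem{DL89} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{EP26} C.~Elbar and G.~Parker, \emph{Interfaces and non-uniqueness in a cross-diffusion system with independent drifts}, arXiv:2606.25781.

\bibitem{EMM12} J.~Escher, A.-V. Matioc, and B.-V. Matioc, \emph{Modelling and analysis of the Muskat problem for thin fluid layers}, J. Math. Fluid Mech. 14 (2012), 267--277.

\bibitem{GK10} L.~Giacomelli and H.~Kn\"upfer, \emph{A free boundary problem of fourth order: classical solutions in weighted H\"older spaces}, Comm. Partial Differential Equations 35 (2010), 2059--2091.

\bibitem{Gn15} M.~V. Gnann, \emph{Well-posedness and self-similar asymptotics for a thin-film equation}, SIAM J. Math. Anal. 47 (2015), 2868--2902.

\bibitem{Gr01} G.~Gr\"un, \emph{On Bernis' interpolation inequalities in multiple space dimensions}, Z. Anal. Anwendungen 20 (2001), 987--998.

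\bibitem{HHL26} G.~Heinze, K.~Hopf, and M.~Liero, \emph{Dissipative solutions for fibred Wasserstein gradient flows of Cahn--Hilliard-type energies}, arXiv:2610.23718.

\bibitem{HS98} J.~Hulshof and A.~E. Shishkov, \emph{The thin film equation with $2\le n<3$: finite speed of propagation in terms of the $L^1$-norm}, Adv. Differential Equations 3 (1998), 625--642.

\bibitem{JS15} H.~Jia and V.~\v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015), 3734--3766.

\bibitem{LM14} Ph.~Lauren\c cot and B.-V. Matioc, \emph{A thin film approximation of the Muskat problem with gravity and capillary forces}, J. Math. Soc. Japan 66 (2014), 1043--1071. Statement numbers refer to the 2012 arXiv version.

\bibitem{LM17} Ph.~Lauren\c cot and B.-V. Matioc, \emph{Finite speed of propagation and waiting time for a thin-film Muskat problem}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 813--830.

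\bibitem{LV95} P.-L. Lions and C.~Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995), 1537--1541.

\bibitem{Ma12} B.-V. Matioc, \emph{Non-negative global weak solutions for a degenerate parabolic system modelling thin films driven by capillarity}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 1071--1085.

\bibitem{Se18} C.~Seis, \emph{The thin-film equation close to self-similarity}, Anal. PDE 11 (2018), 1303--1342.

\bibitem{Si87} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{SH88} N.~F. Smyth and J.~M. Hill, \emph{High-order nonlinear diffusion}, IMA J. Appl. Math. 40 (1988), 73--86.

\bibitem{TC26} R.~Taranets and M.~Chugunova, \emph{Contact-point behaviour and uniqueness of weak solutions to the thin-film equation}, arXiv:2612.00506.

\end{thebibliography}

\end{document}
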